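\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\X}{\mathcal X}
\newcommand{\sm}{\mathsf m}
\newcommand{\sn}{\mathsf n}
\newcommand{\sk}{\mathsf k}
\newcommand{\spp}{\mathsf p}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$ \underline{\bf Step #1:}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[3D NLS outside an obstacle above the threshold]{Scattering, solitons and blow-up above the threshold for the focusing 3D cubic NLS equation outside a strictly convex obstacle}
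\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify solutions of the focusing $3d$ cubic Schr\"odinger equation outside a strictly convex obstacle slightly above the mass-energy threshold. Duyckaerts, Landoulsi and Roudenko proved scattering at the threshold when $\|u_0\|_2\|\nabla u_0\|_2<\|Q\|_2\|\nabla Q\|_2$. For every mass, we relax both conditions by some $\varepsilon>0$. In each time direction the solution then scatters, or splits into a linear wave and a soliton escaping to infinity, or blows up in finite time. All nine combinations occur. No symmetry or finite variance is assumed. For small masses the gradient condition can be removed. For large masses outside a ball it cannot.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Theta\subset\R^3$ be smooth, compact and strictly convex, and let $\Omega=\R^3\setminus\Theta$. This paper concerns the long time behavior of solutions of
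\begin{equation}\tag{NLS$_\Omega$}
i\partial_tu+\Delta_\Omega u=-|u|^2u,\qquad u(0)=u_0\in H^1_0(\Omega),
\end{equation}
where $\Delta_\Omega$ is the Dirichlet Laplacian. Each datum generates a solution on a maximal interval $(T_-,T_+)$, along which
\[
M[u]=\int|u|^2,\qquad E[u]=\frac12\int|\nabla u|^2-\frac14\int|u|^4
\]
are constant. Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^3=0$ on $\R^3$, and let $M_Q$, $E_Q$ be its mass and energy. The following result is due to Killip, Visan and Zhang \cite{KVZ} below the threshold, and to Duyckaerts, Landoulsi and Roudenko \cite{DLR} at the threshold.

\begin{thmA}
If $M[u_0]E[u_0]\le M_QE_Q$ and $\|u_0\|_2\|\nabla u_0\|_2<\|Q\|_2\|\nabla Q\|_2$, then the solution of \textup{(NLS$_\Omega$)} is global and scatters in both time directions.
\end{thmA}

Scattering fails at every higher level, because of the travelling waves of Landoulsi \cite{La1}. On $\R^3$, the threshold dynamics were described in \cite{DR}. Nakanishi and Schlag \cite{NS} then divided the radial solutions slightly above the threshold into nine classes. An exterior version of their theorem is described in \cite{DLR} as out of reach, the obstruction being finite time blow-up. The difficulty of transferring Euclidean blow-up to $\Omega$ is also pointed out in \cite{KVZ}.

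We prove such a version, with no symmetry assumption. Consider three mutually exclusive behaviors for positive times, and their analogues for negative times.
\begin{itemize}
\item[(S)] $T_+=\infty$, and $\|u(t)-e^{it\Delta_\Omega}u_+\|_{H^1}\to0$ for some $u_+\in H^1_0(\Omega)$.
\item[(T)] $T_+=\infty$, and there are $\lambda>0$, $v\in\R^3$, $u_+\in H^1_0(\Omega)$ and $C^1$ functions $X(t)$, $\gamma(t)$ such that $|X(t)|\to\infty$, $X(t)/t\to2v$, $\gamma(t)/t\to\lambda^2+|v|^2$, and
\[
\big\|u(t)-e^{i\gamma(t)+iv\cdot(x-X(t))}\lambda Q(\lambda(x-X(t)))-e^{it\Delta_\Omega}u_+\big\|_{H^1(\Omega)}\to0 .
\]
\item[(B)] $T_+<\infty$.
\end{itemize}

\begin{main}\label{T1}
For every $m>0$ there is $\varepsilon=\varepsilon(\Theta,m)>0$ with the following property. Let $u_0\in H^1_0(\Omega)$ have mass $m$ and satisfy
\begin{align}
M[u_0]E[u_0]&<M_QE_Q+\varepsilon,\label{HE}\\
\|u_0\|_2\|\nabla u_0\|_2&<\|Q\|_2\|\nabla Q\|_2+\varepsilon.\label{HG}
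\end{align}
Then one of \textup{(S)}, \textup{(T)}, \textup{(B)} holds in each time direction. Each of the nine combinations occurs for some such $u_0$.
\end{main}

One would like to assume only \eqref{HE}. Whether this is possible depends on the mass.

\begin{main}\label{T2}
\textup{(a)} There is $m_0(\Theta)>0$ such that, for $m\le m_0$, Theorem \ref{T1} holds without the assumption \eqref{HG}.

\textup{(b)} If $\Theta$ is a ball and $m$ is large, there are solutions of mass $m$ that are global, bounded in $H^1$, and satisfy none of \textup{(S)}, \textup{(T)}, \textup{(B)}. They exist both with $E<0$ and with $ME=M_QE_Q$.
\end{main}

\begin{maincor}\label{C3}
If $M[u_0]E[u_0]\le M_QE_Q$, then \textup{(T)} does not occur. If also $\|u_0\|_2\|\nabla u_0\|_2>\|Q\|_2\|\nabla Q\|_2$, and either \eqref{HG} holds or $M[u_0]\le m_0$, then $u$ blows up in finite time in both directions.
\end{maincor}

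Blow-up at the threshold with large gradient was left open in \cite{DLR}. Corollary \ref{C3} proves it in the cases stated, and Theorem \ref{T2}(b) shows that it is false in general. The blow-up results of \cite{La2} for the cubic equation require finite variance and a symmetry. We do not classify the solutions of large mass that never satisfy \eqref{HG}. Nor do we prove that the data of type (T) form a manifold, as is known on $\R^3$ \cite{Sch,Be,NS}.

The proof follows the scheme of \cite{NS}: a solution that comes close to the ground state either stays close or leaves for good. Theorem A and the results of \cite{DHR,DR} are used as inputs. Two further ingredients are needed.

The first is conditional asymptotic stability in the presence of the obstacle. The soliton may be arbitrarily slow, so its interaction with $\Theta$ is not a priori integrable in time. We show that this interaction is repulsive, and deduce integrability from the boundedness of the velocity. To handle the moving frame we compare weighted Duhamel operators, an idea of Beceanu \cite{Be}.

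The second is a localized virial inequality without symmetry. The closest work is that of B.~Yang \cite{Y}, who proves finite time blow-up on $\R^3$ without symmetry or finite variance. He uses one-dimensional mass densities, the Gagliardo--Nirenberg inequality on planes, a multiplier adapted to the solution, and a logarithmic average. These ideas also underlie Section \ref{SB}. Our functional is built by a sup-convolution. It is a small bounded correction of the usual localized variance, and this is what allows us to absorb the boundary terms.

Section \ref{SP} collects known results and two lemmas on solutions near $Q$. Section \ref{SM} treats solutions that stay near $Q$. Sections \ref{SS} and \ref{SB} treat the two ways of leaving, and Section \ref{SC} concludes.

\smallskip
\textbf{Notation.} Functions in $H^1_0(\Omega)$ are extended by zero. We assume that $0$ is interior to $\Theta$, and $\nu$ is the unit normal pointing into $\Omega$. We fix a smooth real $\Psi$ vanishing near $\Theta$, with $1-\Psi$ supported in a ball $B_{r_0}$. We write $(\phi,\psi)=\re\int\phi\bar\psi$ and $f(z)=|z|^2z$, and $f'$ is the real differential of $f$. We set
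\[
\delta(\phi)=\|\nabla\phi\|_2^2-\|\nabla Q\|_2^2,\qquad d(\phi)=\inf_{\theta,X}\|\phi-e^{i\theta}Q(\cdot-X)\|_{H^1(\R^3)},
\]
and $\delta(t)=\delta(u(t))$. Note that $\delta$ has a sign. The scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ turns a solution of mass $m$ outside $\Theta$ into a solution of mass $M_Q$ outside $s\Theta$, where $s=M_Q/m$.

\section{Preliminaries}\label{SP}

\subsection{Properties of the ground state}
We have $\|\nabla Q\|_2^2=3M_Q=6E_Q$, and $|x|e^{|x|}Q(x)$ has a positive limit at infinity. In particular
\begin{equation}\label{K}
8\|\nabla\phi\|_2^2-6\|\phi\|_4^4=24(E[\phi]-E_Q)-4\delta(\phi).
\end{equation}
By the sharp Gagliardo--Nirenberg inequality, $E[\phi]\ge\frac16\|\nabla\phi\|_2^2$ whenever $\|\phi\|_2\|\nabla\phi\|_2\le\|Q\|_2\|\nabla Q\|_2$. If these two products are equal, then $M[\phi]E[\phi]\ge M_QE_Q$, with equality only for $Q$ up to symmetries. Since $Q>0$ and $\Theta$ is convex, the following holds uniformly in $s\ge1$:
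\begin{equation}\label{far}
\phi=0\text{ on }s\Theta,\quad \|\phi-e^{i\theta}Q(\cdot-X)\|_{H^1}\to0\quad\Longrightarrow\quad\dist(X,s\Theta)\to\infty .
\end{equation}

Let $\Phi(h)=\frac12((1-\Delta-f'(Q))h,h)$. By \cite{DR}, $\Phi(h)\ge c\|h\|_{H^1}^2$ if $h$ is orthogonal to $iQ$, $\nabla Q$ and $\Delta Q$. Consequently, if $M[\phi]=M_Q$ and both $|\delta(\phi)|$ and $(E[\phi]-E_Q)_+$ are small, then
\begin{equation}\label{coer}
c\,d(\phi)^2\le E[\phi]-E_Q+C\delta(\phi)^2 .
\end{equation}
Indeed, $d(\phi)$ is small by the variational characterization of $Q$. So $\phi=e^{i\theta}(Q+h)(\cdot-X)$ with $h$ small and orthogonal to $iQ$ and $\nabla Q$, where $\theta$, $X$ depend continuously on $\phi$. Then $E[\phi]-E_Q=\Phi(h)+O(\|h\|_{H^1}^3)$ and $\delta(\phi)=-2(\Delta Q,h)+O(\|h\|_{H^1}^2)$. This gives \eqref{coer}, with $\|h\|_{H^1}$ in place of $d(\phi)$.

\begin{theo}[\cite{DHR,DR}]\label{R3}
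A solution on $\R^3$ with $ME\le M_QE_Q$ and $\|w_0\|_2\|\nabla w_0\|_2<\|Q\|_2\|\nabla Q\|_2$ is global and scatters in at least one time direction. It scatters in both if $ME<M_QE_Q$.
\end{theo}

\subsection{The linearized operator}
Let $\LL=i(\Delta-1+f'(Q))$, acting on the real Hilbert space $L^2(\R^3)$. Its generalized kernel $G_0$ is spanned by $iQ$, $\nabla Q$, $Q+x\cdot\nabla Q$ and $ixQ$. It has simple eigenvalues $\pm e_0$, $e_0>0$, with Schwartz eigenfunctions $\Y_+$ and $\Y_-=\overline{\Y_+}$. These satisfy $(Q,\Y_\pm)=0$ and $\Phi(\Y_\pm)=0$. By coercivity we may therefore normalize $(\nabla Q,\nabla\Y_\pm)=1$.

There are no other eigenvalues and no threshold resonances. This follows from \cite{Sch}, the gap property \cite{CHS,LY1}, and the absence of embedded eigenvalues \cite{LY2,Kim}; some of these proofs are computer assisted. Write $1=P_0+P_++P_-+P_c$ for the spectral decomposition. The kernel of $P_0$ is $\{h:(ih,\xi)=0\text{ for all }\xi\in G_0\}$. By \cite{Sch,ES},
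\begin{equation}\label{disp}
\|e^{t\LL}P_c\|_{L^2\to L^2}\le C,\qquad\|e^{t\LL}P_c\|_{L^1\to L^\infty}\le C|t|^{-3/2}.
\end{equation}
Commuting with $\LL$ and interpolating, we also get $\|e^{t\LL}\|_{H^1\to H^1}\le Ce^{e_0|t|}$.

\subsection{Cauchy theory and profile decomposition}
Let $\D_\Omega F=-i\int_0^te^{i(t-t')\Delta_\Omega}F(t')\,dt'$, and let $\D_0$ be the same operator on $\R^3$. Set
\[
S^0=L^\infty_tL^2\cap L_t^{5/2}L^{30/7},\qquad S^1=L_t^\infty H^1_0\cap L_t^5H_0^{1,30/11},\qquad N^1=L_t^{5/3}H_0^{1,30/23}.
\]
All non-endpoint Strichartz estimates hold on $\Omega$, globally in time \cite{Iv}. In particular $e^{it\Delta_\Omega}:H^1_0\to S^1$ and $\D_\Omega:N^1\to S^1$ are bounded. We use the following facts from \cite{KVZ}.
\begin{itemize}
\item If $T_+<\infty$, the $H^1$ norm is unbounded.
\item Small data scatter, and (S) holds if and only if $\|u\|_{L^5_{t,x}([0,T_+))}<\infty$.
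\item The data satisfying (S) form an open set.
\item $\|e^{it\Delta_\Omega}\phi\|_4\to0$ as $|t|\to\infty$, for $\phi\in H^1_0$.
\end{itemize}
If $u$ is bounded in $H^1$ and lies in $L^8_tL^4$, then it lies in $S^0$ by the Strichartz estimates. It then lies in $L^5_{t,x}$ by interpolation, and so it scatters.

Let $H^s_D$ be the Sobolev scale of $\Delta_\Omega$, and let $\chi\in C_c^\infty$ equal $1$ near $\Theta$. The local smoothing estimates of \cite[Proposition 2.7]{BGT}, which are global in time, state that for $0\le s\le1$
\begin{equation}\label{LS}
\|\chi e^{it\Delta_\Omega}\phi\|_{L^2H_D^{s+1/2}}\lesssim\|\phi\|_{H^s_D},\qquad\|\chi\D_\Omega\chi F\|_{L^2H_D^{s+1}}\lesssim\|F\|_{L^2H^s_D}.
\end{equation}
They imply
\begin{equation}\label{LS2}
\|\D_\Omega\chi F\|_{S^j}\lesssim\|F\|_{L^2H_D^{j-1/2}},\qquad j=0,1.
\end{equation}
For $j=0$, use duality and the Christ--Kiselev lemma \cite{CK}. For $j=1$, apply the dual estimate also to $\Delta_\Omega(\chi F)$, and interpolate before using that lemma.

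\begin{theo}[{\cite[Proposition 3.1 and Theorem 3.2]{KVZ}}]\label{PD}
A bounded sequence in $H^1_0(\Omega)$ can be written, after extraction, as $\sum_{j\le J}\phi_n^j+w_n^J$ for every finite $J\le J^*$, with the following properties.

Either $\phi^j_n=e^{it^j_n\Delta_\Omega}\phi^j$ with $\phi^j\in H^1_0$ and $x_n^j=0$, or $\phi^j_n=e^{it^j_n\Delta_\Omega}[\Psi\phi^j(\cdot-x^j_n)]+o_{H^1}(1)$ with $\phi^j\in H^1(\R^3)$ and $|x^j_n|\to\infty$. Each $\phi^j$ is nonzero, and $t^j_n\equiv0$ or $t_n^j\to\pm\infty$. For $j\ne k$, $|t^j_n-t^k_n|+|x^j_n-x^k_n|\to\infty$. The quantities $M$, $E$ and $\|\nabla\cdot\|_2^2$ decouple asymptotically, and
$\lim_{J\to J^*}\limsup_n\|e^{it\Delta_\Omega}w^J_n\|_{L^5_{t,x}}=0$.
\end{theo}

For $a$ smooth and bounded together with its derivatives, the virial identity reads (see \cite{PV,KVZ})
\begin{equation}\label{vir}
\frac{d^2}{dt^2}\int a|u|^2=\int\Big(4\re D^2a(\nabla u,\nabla\bar u)-\Delta a\,|u|^4-\Delta^2a\,|u|^2\Big)+2\int_{\partial\Omega}\partial_\nu a\,|\partial_\nu u|^2 .
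\end{equation}
It holds for all $H^1_0$ solutions, and $\sigma(t)=\int_{\partial\Omega}|\partial_\nu u|^2$ is locally integrable. Indeed $u\in L^{5/2}_{\rm loc}L^\infty$, so $f(u)\in L^1_{\rm loc}H^1_0$, and one can approximate the data and the source term of the linear equation.

\subsection{Solutions close to the ground state}
The two lemmas below are uniform over the obstacles $s\Theta$, $s\ge1$.

\begin{lem}\label{limit}
Let $w$ be a solution on $\R^3$, defined on a compact interval $I\ni0$. Let $u_n$ be solutions outside $s_n\Theta$ with $u_n(0,\cdot+x_n)\to w(0)$ in $H^1$ and $\dist(x_n,s_n\Theta)\to\infty$. Then $u_n(\cdot,\cdot+x_n)\to w$ in $C(I;H^1)$.

In particular, for all $T,\delta'>0$ there is $\delta''>0$ such that $M[u]=M_Q$, $E[u]\le E_Q+\delta''$ and $|\delta(0)|\le\delta''$ imply $|\delta(t)|\le\delta'$ on $[-T,T]$.
\end{lem}

\begin{proof}
Work on the largest subinterval where $\|u_n\|_{H^1}\le1+\sup_I\|w\|_{H^1}$. There $\partial_tu_n$ is bounded in $H^{-1}$, so
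\begin{equation}\label{hold}
\|u_n(t)-u_n(t')\|_2\le C|t-t'|^{1/2}.
\end{equation}
Every weak limit solves the equation on $\R^3$, and equals $w$ by uniqueness in $L^\infty H^1$ \cite{Caz}. Mass conservation gives uniform convergence in $L^2$, hence in $L^4$. Energy conservation then gives it in $H^1$. So the subinterval is $I$ for large $n$. The last assertion follows from \eqref{far} and \eqref{coer} by taking $w=e^{it}Q$.
\end{proof}

Fix a smooth nondecreasing $\varphi$ with $\varphi(r)=r^2$ on $[0,1]$, $\varphi''\le2$, and $\varphi$ constant on $[2,\infty)$. Put $\varphi_R=R^2\varphi(|\cdot|/R)$. The next lemma adapts the local virial argument of \cite{DR}.

\begin{lem}\label{near}
There are $\delta_*,R_0>0$ with the following property. Suppose that $M[u]=M_Q$, and that $0<|\delta(t)|\le\delta_*$ and $E[u]-E_Q\le\delta(t)^2$ on an interval $I\ni t_0$. Then $\int_I|\delta|\le C$, and
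\[
\|u(t)-e^{i\theta(t)}Q(\cdot-X(t))\|_{H^1}\le C|\delta(t)|,\qquad|X(t)-X(t_0)|\le1
\]
for some $\theta(t)$, $X(t)$. If $R\ge R_0$ and $\dist(X(t_0),s\Theta)>2R$, then $V_R=\int\varphi_R(x-X(t_0))|u|^2$ satisfies
\begin{equation}\label{VR}
|V_R'|\le CR|\delta|,\qquad|V_R''+4\delta|\le|\delta| .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{coer} we have $|E-E_Q|\le C\delta^2$, and the $H^1$ bound holds with continuous $\theta$, $X$. Translate so that $X(t_0)=0$, and let $J\ni t_0$ be the largest interval on which $|X|\le1$.

The expression $V_R'=2\im\int\bar u\nabla\varphi_R\cdot\nabla u$ vanishes when $u$ is replaced by $e^{i\theta}Q(\cdot-X)$. So does the difference between the right side of \eqref{vir} and the left side of \eqref{K}, which is an integral over $|x|\ge R$. This difference is therefore $O(e^{-R/2}|\delta|+\delta^2)$. This proves \eqref{VR} on $J$ for $R_0$ large and $\delta_*$ small.

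By \eqref{far} we may take $R=R_0$ in \eqref{VR}. As $\delta$ has constant sign, $\int_J|\delta|\le CR_0\delta_*$. The vector $\int\nabla\varphi_{R_0}|u|^2$ has time derivative $O(|\delta|)$, and it equals $2M_QX+O(R_0\delta_*+e^{-R_0})$. Hence $|X|\le\frac12$ on $J$, and $J=I$.
\end{proof}

\section{Modulation and asymptotic stability}\label{SM}

\begin{prop}\label{AS}
There is $\alpha=\alpha(\Theta)>0$ such that every solution with $d(u(t))\le\alpha$ for all $t\ge0$ satisfies \textup{(T)}.
\end{prop}

\subsection{Linear estimates with moving weights}
Let $\rho=\langle x\rangle^{-4}$ and $\rho_X=\rho(\cdot-X)$. For a path $X(t)$, set
\[
\|w\|_{Y^s_X}=\|\rho_{X(t)}w\|_{L^2_tH^s},\qquad\|F\|_{Z^s_X}=\|\rho_{X(t)}^{-1}F\|_{L^2_tH^s}.
\]
The index $0$ denotes the constant path. All paths in this subsection are $1$-Lipschitz, and the constants do not depend on them.

\begin{lem}\label{free}
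Let $r=\inf_{t,t'}|X_1(t)-X_2(t')|$ and $0\le s\le1$. Then
$\|\D_0F\|_{Y^{s+1/2}_{X_1}}\lesssim\langle r\rangle^{-1/10}\|F\|_{Z^s_{X_2}}$.
\end{lem}

\begin{proof}
By differentiation and interpolation we may assume $s=0$. On unit time intervals the weights may be frozen. So consider the blocks
\[
B_{jk}=1_{[j,j+1]}\,\rho_{X_1(j)}\D_0\,\rho_{X_2(k)}1_{[k,k+1]},\qquad n=j-k\ge0 .
\]
The kernel $K_t(x-y)$ of $e^{it\Delta}$ is $O(|t|^{-3/2})$. The Fourier transform in time of $1_{t>0}K_t(x-y)$ is a resolvent kernel, bounded by $C|x-y|^{-1}$. Using Hilbert--Schmidt norms, we get
\[
\|B_{jk}\|_{L^2L^2\to L^2L^2}\lesssim\min(\langle n\rangle^{-3/2},\langle r\rangle^{-1})\le\langle n\rangle^{-6/5}\langle r\rangle^{-1/5}.
\]

Next, $\|B_{jk}\|_{L^2L^2\to L^2H^1}\lesssim\langle n\rangle^{-1}$. For $n\le1$ this is the inhomogeneous local smoothing estimate of \cite{KPV}. For $n\ge2$, write $\nabla K_t(x)=\frac{i}{2t}xK_t(x)$. The Fourier transform in time of $1_{t>0}xK_t(x)$ is bounded, so this kernel gives a bounded operator between our weights. On the block,
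\[
\frac1{t-t'}=\int_0^\infty e^{-\tau(t-j)}e^{-\tau(n-1)}e^{-\tau(k+1-t')}\,d\tau ,
\]
which supplies the factor $(n-1)^{-1}$.

By interpolation, the norm of $B_{jk}$ into $L^2H^{1/2}$ is $O(\langle n\rangle^{-11/10}\langle r\rangle^{-1/10})$. This is summable in $n$.
\end{proof}

\begin{lem}\label{obst}
If $\phi$, $F(t)\in H^1_0(\Omega)$, then
\begin{gather}
\|e^{it\Delta_\Omega}\phi+\D_\Omega(F+G)\|_{S^1\cap Y^1_{X_1}}\lesssim\|\phi\|_{H^1}+\|F\|_{Z^1_{X_2}}+\|G\|_{N^1},\label{O1}\\
\|\D_\Omega F-\D_0F\|_{Y^1_{X_1}}\lesssim\langle\inf|X_2|\rangle^{-1/10}\|F\|_{Z^1_{X_2}}.\label{O2}
\end{gather}
\end{lem}

\begin{proof}
The endpoint Strichartz estimate on $\R^3$ \cite{KT} bounds $e^{it\Delta}\phi$ and $\D_0F$ in $L^\infty H^1\cap L^2W^{1,6}$, and $L^2W^{1,6}\subset Y^1_{X_1}$.

Let $g=e^{it\Delta_\Omega}\phi+\D_\Omega H$, where $H\in L^2H_D^{1/2}$ is supported in $B_{r_0}$. By \eqref{LS} and \eqref{LS2}, $g\in S^1\cap L^2H^{3/2}_{\rm loc}$. The function $\Psi g$ solves the equation on $\R^3$ with source $\Psi H+[\Delta,\Psi]g\in Z^{1/2}_0$. Lemma \ref{free} then gives
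\[
\|g\|_{S^1\cap Y^1_{X_1}}\lesssim\|\phi\|_{H^1}+\|H\|_{L^2H_D^{1/2}}.
\]
With $H=0$ this handles $\phi$, and then $G$ by the Christ--Kiselev lemma. For $F$, write
\[
\D_\Omega F=\Psi\D_0F+\D_\Omega H,\qquad H=(1-\Psi)F-[\Delta,\Psi]\D_0F .
\]
By Lemma \ref{free} with $X_1=0$, the norms of $H$ in $L^2H^{1/2}_D$ and of $(1-\Psi)\D_0F$ in $L^2H^1$ are bounded by the right side of \eqref{O2}. Both estimates follow.
\end{proof}

\subsection{Modulation}
Let $u$ be as in Proposition \ref{AS}. We fix a large $L>r_0$, and then take $\alpha$ small depending on $L$. In the rest of this section, $o(1)$ denotes quantities that tend to $0$ with $\alpha$, for fixed $L$ and uniformly in time. Other constants are independent of $L$ and $\alpha$, unless indicated.

For $\pi=(\gamma,X,\lambda,v)\in\R^8$, let
\[
S=e^{i\gamma+iv\cdot(x-X)}\lambda Q(\lambda(x-X)),\qquad\Xi_j=\partial S/\partial\pi_j .
\]
Then $\Delta S+f(S)=-i\big((\lambda^2+|v|^2)\Xi_\gamma+2v\cdot\Xi_X\big)$ for all $\pi$. Along a path $\pi(t)$, put
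\[
b=(\dot\gamma-\lambda^2-|v|^2,\ \dot X-2v,\ \dot\lambda,\ \dot v).
\]
The identity above and its derivatives in $\pi$ give, with real coefficients $c_{jk}$,
\begin{equation}\label{SE}
(i\partial_t+\Delta)S+f(S)=ib\cdot\Xi,\qquad(i\partial_t+\Delta+f'(S))\Xi_j=ib\cdot\partial_\pi\Xi_j+i\sum_kc_{jk}\Xi_k .
\end{equation}
The mass and momentum of $S$ are $M[S]=M_Q/\lambda$ and $P=\im\int_{\R^3}\bar S\nabla S=M_Qv/\lambda$. Hence
\begin{equation}\label{MP}
\tfrac d{dt}M[S]=2(ib\cdot\Xi,iS)_{\R^3},\qquad\dot P=2(ib\cdot\Xi,\nabla S)_{\R^3}.
\end{equation}
Since $(\lambda,v)\mapsto(M[S],P)$ is a local diffeomorphism, the matrix $((i\Xi_k,\Xi_j)_{\R^3})$ is invertible.

We correct $S$ near the obstacle. For smooth $\phi$, let $\Gamma[\phi]\in H^2(\Omega)$ solve
\[
(\Delta-1)\Gamma[\phi]=(1-\Psi)(\Delta-1)\phi\ \text{ in }\Omega,\qquad\Gamma[\phi]=\phi\ \text{ on }\partial\Omega .
\]
By elliptic regularity and the maximum principle, $\Gamma[\phi]$ and its derivatives of order at most $3$ are $O(e^{-|x|}\|\phi\|_{C^6(B_{r_0})})$. Let $\chi_L=\chi(\cdot/L)$, where $\chi=1$ on $B_1$ and $\supp\chi\subset B_2$. Set $\tilde S=S-\chi_L\Gamma[S]\in H^1_0(\Omega)$.

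By \eqref{far} and the implicit function theorem, there is a $C^1$ path $\pi(t)$ such that
\begin{equation}\label{orth}
u=\tilde S+h,\qquad(ih,\Psi\Xi_j)=0\ \text{ for all }j,\qquad\|h\|_{H^1}+|\lambda-1|+|v|+|X|^{-1}=o(1).
\end{equation}
Define
\[
q=|S(t,0)|,\qquad\omega=X/|X|,\qquad\ell=\|\rho_Xh\|_{H^1}+\|\rho h\|_{H^1}.
\]
The asymptotics of $Q$ and elliptic regularity give, for every $k$,
\begin{equation}\label{tail}
S(t,x)=S(t,0)\big(e^{\omega\cdot x}+o(1)\big)\quad\text{in }C^k(B_{2L}).
\end{equation}
On $B_{r_0}$, $\Xi_j$ and its derivatives are $O(q_j)$, and on $B_{2L}$ they are $O_L(q_j)$. Here $q_j=q$ for the parameters $\gamma,X$, and $q_j=|X|q=o(1)$ for $\lambda,v$.

The function $h$ solves
\begin{equation}\label{heq}
i\partial_th+\Delta h=-f'(\tilde S)h-\mathcal N-i\Psi b\cdot\Xi-\mathcal R,
\end{equation}
where $\mathcal N=f(\tilde S+h)-f(\tilde S)-f'(\tilde S)h$. With $\Sigma=(i\partial_t+1)S$, the last term is
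\[
\mathcal R=(1-\Psi)\Sigma-\chi_L\Gamma[\Sigma]+f(\tilde S)-\Psi f(S)-[\Delta,\chi_L]\Gamma[S].
\]
Thus $\mathcal R$ belongs to $H^1_0(\Omega)$ and is supported in $B_{2L}$. Since $(\Delta-1)e^{\omega\cdot x}=0$, \eqref{SE} and \eqref{tail} give $\Sigma=o(1)(q+|b|)$ in $C^6(B_{r_0})$. Writing $\Gamma_\omega=\Gamma[e^{\omega\cdot x}]$, we obtain
\begin{equation}\label{Rem}
\big\|\mathcal R+S(t,0)[\Delta,\chi_L]\Gamma_\omega\big\|_{H^1}\le o(1)(q+|b|),\qquad\|\rho^{-1}[\Delta,\chi_L]\Gamma_\omega\|_{H^1}\lesssim e^{-L/2}.
\end{equation}

\begin{lem}\label{mod}
We have $|b|\le o(1)(q+\ell)$ and $|\dot\lambda|+|\dot v|\lesssim q^2+\ell^2$. For every $T>0$,
\begin{equation}\label{rep}
\int_0^Tq^2\le o(1)+C\int_0^T\ell^2 .
\end{equation}
\end{lem}

\begin{proof}
Differentiate the orthogonality conditions and use \eqref{heq}:
\begin{multline*}
(i\Psi b\cdot\Xi+\mathcal R,\Psi\Xi_j)=-\big(h,\Psi(i\partial_t+\Delta+f'(S))\Xi_j\big)\\
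-\big(h,[\Delta,\Psi]\Xi_j+(f'(\tilde S)-f'(S))\Psi\Xi_j\big)-(\mathcal N,\Psi\Xi_j).
\end{multline*}
By \eqref{SE} and \eqref{orth}, the first term on the right is $O(|b|\ell)$. The other two are $O(q_j\ell)$ and $O(\ell^2)$. With \eqref{Rem}, this yields
\begin{equation}\label{modeq}
(ib\cdot\Xi,\Xi_j)_{\R^3}=\big(S(t,0)[\Delta,\chi_L]\Gamma_\omega,\Xi_j\big)+O(|b|\ell+q_j\ell+\ell^2)+o(1)q_j(q+|b|).
\end{equation}
Inverting the matrix on the left gives the bound on $b$.

Since $(\Delta-1)\Gamma_\omega=0$ in $\Omega$, Green's formula gives
\begin{align*}
\kappa(\omega):=\int_\Omega e^{\omega\cdot x}[\Delta,\chi_L]\Gamma_\omega&=\int_{\partial\Omega}\big(e^{\omega\cdot x}\partial_\nu e^{\omega\cdot x}-\Gamma_\omega\partial_\nu\Gamma_\omega\big)\\
&=\|e^{\omega\cdot x}\|_{H^1(\Theta)}^2+\|\Gamma_\omega\|_{H^1(\Omega)}^2 .
\end{align*}
So $\kappa$ is independent of $L$ and is bounded above and below by positive constants. Apply \eqref{modeq} to $\Xi_\gamma=iS$ and $\Xi_X=-\nabla S$. By \eqref{MP} and \eqref{tail},
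\[
\big|\tfrac d{dt}M[S]\big|+|\dot P-2\kappa(\omega)q^2\omega|\le o(1)q^2+C(q\ell+\ell^2).
\]
This bounds $\dot\lambda$ and $\dot v$, and shows that the obstacle repels the soliton.

Let $v^\perp$ be the component of $v$ orthogonal to $\omega$. Then
\[
v\cdot\dot\omega=\frac{2|v^\perp|^2+v^\perp\cdot(\dot X-2v)}{|X|}\ge-|b|^2 .
\]
Hence $\frac d{dt}(P\cdot\omega)\ge cq^2-C\ell^2$. Since $P=o(1)$, integration gives \eqref{rep}.
\end{proof}

\subsection{Proof of Proposition \ref{AS}}
By Lemma \ref{mod}, $|\dot X|+|\dot\gamma-1|=o(1)$. We take all space-time norms on $[0,T]$, and set
\[
\X=\|h\|_{S^1}+\|\ell\|_{L^2},\qquad\mathcal B=o(1)(1+\X)+e^{-L/2}\X+\X^2+\X^3 .
\]
We will show that $\X\lesssim\mathcal B$.

\step{1} The source terms. Lemma \ref{mod} and \eqref{Rem} give $\|\Psi b\cdot\Xi\|_{Z^1_X}+\|\mathcal R\|_{Z^1_0}\lesssim\mathcal B$. We have $|\tilde S|+|\nabla\tilde S|\lesssim e^{-|x-X|/2}$, and $S^1\subset L^5_{t,x}\cap L^\infty L^3\subset L^{10}L^{15/4}$. By H\"older's inequality,
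\[
\|\mathcal N\|_{N^1}\lesssim\|h\|_{Y^1_X}\|h\|_{L^{10}L^{15/4}}+\|h\|_{L^5_{t,x}}^2\|h\|_{S^1}\lesssim\X^2+\X^3 .
\]
Therefore \eqref{O1} yields
\begin{equation}\label{s1}
\|h+\D_\Omega(f'(\tilde S)h)\|_{Y^1_X}\lesssim\mathcal B,\qquad\X\lesssim\mathcal B+\|h\|_{Y^1_X}.
\end{equation}

\step{2} The moving frame. Let $\mathcal G(t)\phi=e^{i\gamma}\phi(\cdot-X)$ and $z=\mathcal G^{-1}h$, so that $\|z\|_{Y^1_0}=\|h\|_{Y^1_X}$. Let $\D_1$ be the Duhamel operator of $e^{it(\Delta-1)}$ on $\R^3$. The kernel of $\mathcal G^{-1}\D_0\mathcal G$ is that of $\D_1$, composed with a phase and a translation of size $o(1)|t-t'|$. The difference of the two kernels thus has norm at most
\[
C\min\big(\langle t-t'\rangle^{-3/2},\,o(1)|t-t'|\big)
\]
from $\rho H^1$ to $\rho^{-1}L^2$. Hence $\mathcal G^{-1}\D_0\mathcal G-\D_1$ has norm $o(1)$ from $Z^1_0$ to $Y^0_0$. It is bounded from $Z^1_0$ to $Y^{3/2}_0$ by Lemma \ref{free}. By interpolation, its norm from $Z^1_0$ to $Y^1_0$ is $o(1)$.

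On $\Omega-X$, the function $\mathcal G^{-1}\tilde S-Q$ and its gradient are $o(1)e^{-|x|/2}$. Combining these facts with \eqref{O2} and \eqref{s1}, we find
\[
z=z_1+z_2,\qquad z_1=-\D_1(f'(Q)z),\qquad\|z_2\|_{Y^1_0}\lesssim\mathcal B .
\]
Lemma \ref{free} gives $\|z_1\|_{Y^{3/2}_0}\lesssim\|z\|_{Y^1_0}$. Interpolating between $Y^0_0$ and $Y_0^{3/2}$, we get
\begin{equation}\label{s2}
\|z\|_{Y^1_0}\lesssim\|z_1\|_{Y^0_0}+\mathcal B .
\end{equation}

\step{3} The spectral decomposition. On $\R^3$ we have
\[
\partial_tz_1=\LL z_1+if'(Q)z_2,\qquad z_1(0)=0 .
\]
By \eqref{disp}, $\|P_cz_1\|_{Y^0_0}\lesssim\|z_2\|_{Y^0_0}\lesssim\mathcal B$. By \eqref{orth}, $\|P_0z\|_2\le o(1)\|\rho z\|_2$, so $\|P_0z_1\|_{Y^0_0}\lesssim\mathcal B$.

Write $P_\pm z_1=a_\pm\Y_\pm$. Then $\dot a_\pm=\pm e_0a_\pm+O(\|\rho z_2\|_2)$. Integrating forward gives $\|a_-\|_{L^2}\lesssim\mathcal B$, and the same bound for $a_+$ if $T\le1$. If $T>1$, choose $t_1\in[T-1,T]$ with $\|\rho z_2(t_1)\|_2\lesssim\mathcal B$. Since $\|z(t_1)\|_2=o(1)$, we have $|a_+(t_1)|\lesssim\mathcal B$. Integrating from $t_1$ in both directions gives $\|a_+\|_{L^2}\lesssim\mathcal B$. Thus $\|z_1\|_{Y^0_0}\lesssim\mathcal B$.

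\step{4} Conclusion. By \eqref{s1} and \eqref{s2}, $\X\lesssim\mathcal B$. Fix $L$ large and then $\alpha$ small. We obtain $\X\le o(1)+C(\X^2+\X^3)$, and by continuity in $T$, $\X$ is bounded on $[0,\infty)$.

Lemma \ref{mod} now shows that $q,b\in L^2$ and that $\lambda$, $v$ converge. This gives the limits of $X/t$ and $\gamma/t$. Since $q=\lambda Q(\lambda X)\in L^2$ and $X$ is Lipschitz, $|X(t)|\to\infty$. Hence $\tilde S-S\to0$ in $H^1(\Omega)$. Finally, \eqref{O1} applied to \eqref{heq} on intervals $[t,\infty)$ shows that $e^{-it\Delta_\Omega}h(t)$ converges in $H^1_0$. This proves (T). \qed

\section{Scattering}\label{SS}

In this section the obstacle is fixed and $M[u]=M_Q$. We show that a solution with $\delta(t_0)$ negative and not small is controlled on at least one side of $t_0$.

\begin{prop}\label{oneside}
For every $\delta_0>0$ there are $\epsilon,\Lambda>0$ with the following property. Suppose that $E[u]\le E_Q+\epsilon$, that $\delta(t)\le1$ on an interval $I\ni t_0$, and that $\delta(t_0)\le-\delta_0$. Then the $L^8_tL^4$ norm of $u$ is at most $\Lambda$ on $I\cap[t_0,\infty)$ or on $I\cap(-\infty,t_0]$.
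\end{prop}

\begin{proof}
Otherwise there are counterexamples $u_n$, $I_n$, with $t_0=0$ and $E[u_n]\le E_Q+1/n$, for which both norms tend to infinity. Apply Theorem \ref{PD} to $u_n(0)$.

\step{1} Nonlinear profiles. Let $w^j$ be the solution with $w^j(t^j_n)-e^{it_n^j\Delta}\phi^j\to0$ in $H^1$. It is taken on $\Omega$ if $x^j_n=0$, and on $\R^3$ otherwise. By decoupling, every term of the decomposition has gradient strictly below that of $Q$ and mass at most $M_Q+o(1)$. So every term has nonnegative energy for large $n$. Thus $M[w^j]\le M_Q$, $E[w^j]\le E_Q$, and $w^j$ satisfies the gradient condition of Theorem A.

By Theorems A and \ref{R3}, $w^j$ scatters in both directions, except possibly when it lives on $\R^3$ and has mass $M_Q$. In that case it is the only profile. It then scatters in some direction if $t^j_n\equiv0$, and in the direction of $t^j_n$ if $t_n^j\to\pm\infty$. In all cases there is a half-line $H=\pm[0,\infty)$ on which each $w^j(t^j_n+\cdot)$ has Strichartz norms bounded in $n$.

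Set $w^j_{(n)}=w^j(t+t^j_n)$ if $x_n^j=0$, and $w^j_{(n)}=\Psi w^j(t+t^j_n,\cdot-x^j_n)$ otherwise. In the second case $w^j$ is bounded in $L^2W^{1,6}$ on the relevant times. By dominated convergence, the commutator with $\Psi$ tends to $0$ in $L^2_{t,x}$, and $(\Psi-\Psi^3)f(w^j(\cdot+t^j_n,\cdot-x^j_n))$ tends to $0$ in $L^{8/5}L^{4/3}$. By \eqref{LS2}, the Duhamel integrals of these errors tend to $0$ in $S^0$. The same argument for the linear flow gives $\|w^j_{(n)}(0)-\phi^j_n\|_2\to0$.

\step{2} Approximation. Let $U=\sum_{j\le J}w^j_{(n)}+e^{it\Delta_\Omega}w^J_n$ on $H$. For $p\in\{24/5,8\}$ and $j\ne k$, orthogonality gives $\|w^j_{(n)}w^k_{(n)}\|_{L^{p/2}L^2}\to0$. Together with the small data theory, this bounds $\limsup_n\|U\|_{L^pL^4}$ uniformly in $J$.

The linear term of $U$ is small in $L^5_{t,x}$ and bounded in $S^0\cap L^\infty H^1$. By interpolation it is small in $L^{24/5}L^4$. Therefore
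\[
\lim_{J\to J^*}\limsup_n\Big\|f(U)-\sum_{j\le J}f(w^j_{(n)})\Big\|_{L^{8/5}L^{4/3}}=0 .
\]
Let $r=u_n-U$. On any interval $I'\subset I_n\cap H$ containing a time $t'$,
\[
\|r\|_{S^0}\lesssim\|r(t')\|_2+\big(\|u_n\|_{L^8L^4}^2+\|U\|_{L^8L^4}^2\big)\|r\|_{S^0}+\epsilon_n^J,
\]
where $\lim_J\limsup_n\epsilon^J_n=0$. Since $\|u_n(t)\|_4\le C$, we also have $\|u_n(t)\|_4\le\|U(t)\|_4+C\|r(t)\|_4^{1/3}$. As $S^0\subset L^{8/3}L^4$, this gives
\[
\|u_n\|_{L^8L^4}\le\|U\|_{L^8L^4}+C\|r\|_{S^0}^{1/3}.
\]
Split $H$ into a bounded number of intervals on which $\|U\|_{L^8L^4}$ is small. For $J$ and then $n$ large, a continuity argument bounds $u_n$ in $L^8L^4$ on $I_n\cap H$. This is a contradiction.
\end{proof}

\begin{cor}\label{down}
For every small $\delta_0>0$ there is $\delta_1>0$ with the following property. If $E[u]\le E_Q+\delta_1$, $|\delta(0)|\le\delta_1$, $|\delta|<\delta_0$ on $[0,t_1)$ and $\delta(t_1)=-\delta_0$, then $u$ satisfies \textup{(S)}.
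\end{cor}

\begin{proof}
Take $\epsilon,\Lambda$ from Proposition \ref{oneside}. Where $|\delta|\le\delta_0$ we have $\|u\|_4\ge c$. Choose $T$ with $cT^{1/8}>\Lambda$. By Lemma \ref{limit}, there is $\delta_1\le\epsilon$ such that $|\delta(t)|\le\delta_1$ implies $|\delta|\le\delta_0/2$ on $[t-T,t+T]$. In particular, the $L^8L^4$ norm of $u$ on $[0,t_1]$ exceeds $\Lambda$.

Let $[t_1,t_2)$ be the largest interval on which $\delta<0$. By Proposition \ref{oneside}, the norm on $[t_1,t_2)$ is at most $\Lambda$. If $t_2$ were finite, then $\delta(t_2)=0$. The interval $[t_2-T,t_2]$ would then lie in $[t_1,t_2]$ and carry a norm larger than $\Lambda$. So $t_2=\infty$, and $u$ scatters.
\end{proof}

\section{Blow-up}\label{SB}

In this section the obstacle is $s\Theta$, and the constants are independent of $s\ge1$. We write $\K(t)=\|u\|_{H^1}^2+\|u\|_4^4$.

\subsection{A corrected virial inequality}
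Let $y$ be one of the three coordinates. Let $\sm$, $\sk$, $\spp$, functions of $(t,y)$, be the integrals of $|u|^2$, $|\partial_yu|^2$, $|u|^4$ in the other two variables. By \eqref{vir},
\begin{equation}\label{1D}
\sm_{tt}=\Pi_{yy}-F_y,\qquad\Pi=4\sk-\spp-\sm_{yy},
\end{equation}
where $F(t)$ is a measure of total variation at most $2\sigma(t)$, carried by the projection of $\partial\Omega$. We have $|\sm_y|\le2\sqrt{\sm\sk}$. The Gagliardo--Nirenberg inequality on the planes $\{y=\text{const}\}$ gives
\begin{equation}\label{GN2}
\int_{\{\sm\le3\eta\}}\spp\,dy\le C\eta\K .
\end{equation}
So only the region where $\sm$ is large is dangerous for a virial cutoff. The correction below moves the cutoff out of that region.

\begin{lem}\label{corr}
Let $\eta>0$ be small, and set $c_1=\eta e^{-1/\eta}$ and $\mu=\eta c_1$. Let $a=0$ or $a=\varphi_R(y)$, with $R\ge C/\eta$. Suppose that, on a time interval, $\sm(t)$ has mass at most $\mu$ in the $10$-neighborhood of $\supp(2-a'')$. Then there is a continuous function $\mathcal C(t)\in[0,C\eta]$ such that, in the sense of distributions,
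\[
\Big(\int a\,\sm-\mathcal C\Big)''\le\int(8\sk-2\spp)+C\eta\K+\Big(C\eta+2\sup_{\partial\Omega}|a'|\Big)\sigma .
\]
\end{lem}

\begin{proof}
Let $\chi=1-a''/2$. Then $0\le\chi\le C$ and $|\chi'|+|\chi''|\le\eta$. Choose a smooth $\zeta$, with $0\le\zeta\le1$ and $|\zeta'|\le1$, equal to $1$ within distance $5$ of $\supp\chi$ and to $0$ beyond distance $9$. Put $\sn=\zeta^2\sm$. Let $\vartheta\ge0$ be a smooth even function of integral $1$ supported in $[-1,1]$. Let $G$ be the solution of $G''=\delta_{\{0\}}-\vartheta$ supported in $[-1,1]$. Define
\[
W=G*\sn,\qquad g=W_{yy}=\sn-\vartheta*\sn .
\]
The functions $W_y$, $\vartheta*\sn$ and $(\vartheta*\sn)_y$ are $O(\mu)$ in $L^1\cap L^\infty$. For $c_1\le c\le\eta$, let
\[
W^c(t,z)=\sup_y\Big(W(t,y)-\frac c2(y-z)^2\Big),\qquad\mathcal C=2\int_{c_1}^\eta\!\int\chi(z)(W^c-W)(t,z)\,dz\,\frac{\eta\,dc}c .
\]
Note that $\eta\,dc/c$ is a probability measure on $[c_1,\eta]$. A maximizer satisfies $|y-z|=|W_y|/c\le C\eta<1$. Hence $0\le W^c-W\le\sup_{|y-z|\le1}|W_y|^2/2c$, and $0\le\mathcal C\le C\mu^2/c_1\le C\eta$.

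We first mollify $\sm,\sk,\spp,F$ in $(t,y)$. This preserves \eqref{1D}, the bound on $\sm_y$ and the bound on the mass of $\sn$. The mollification is removed at the end.

\step{1} The second derivative of $\mathcal C$. Set
\[
A(y)=\sup_{h\in\R}\int_0^12(1-\theta)g(y+\theta h)\,d\theta\ \ge g(y).
\]
By Taylor's formula, $y$ is a maximizer for $z$ if and only if $A(y)\le c$ and $z=y-W_y(y)/c$. On $\{A\le c\}$ this map is monotone, with derivative $1-g/c\in[0,2]$. For almost every $z$ the maximizer $y_c(t,z)$ is unique.

For fixed $z$, $W^c$ is a supremum of functions of $t$ with locally uniformly bounded second derivatives. So it is semiconvex in $t$, and $\partial_t^2W^c\ge W_{tt}(t,y_c(t,z))$ as distributions. Changing variables from $z$ to $y$, we get
\begin{equation}\label{C2}
\mathcal C''\ge-2\int\beta\,W_{tt}\,dy,\qquad\beta=\chi-\int_{c_1}^\eta1_{c\ge A}\,\chi\Big(y-\frac{W_y}c\Big)\Big(1-\frac gc\Big)\frac{\eta\,dc}c .
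\end{equation}

\step{2} Size of $\beta$. The functions $\chi$ and $\beta$ are supported within distance $1$ of $\supp\chi$. There $\sn=\sm$ and $W_{tt}=\Pi-\vartheta*\Pi-G'*F$. Let $\bar A=\max(A,c_1)$, so that $\sn\le A+C\mu\le2\bar A$. From \eqref{C2},
\begin{equation}\label{b1}
0\le\chi-\beta\le C\,1_{\{\sm\le2\eta\}} .
\end{equation}
Where $A\le c_1$ we have $|\beta|\le C(|g|+|W_y|)/c_1$. The weak type maximal inequality gives $|\{A>c_1\}|\le C\mu/c_1$. Therefore
\begin{equation}\label{b2}
\|\beta\|_{L^1}\le C\eta .
\end{equation}

\step{3} The derivative of $\beta$. Let $w=|(\sqrt\sn)_y|$, and let $w^*$ be its uncentered maximal function. Then $\|w^*\|_2^2\le C\K$. We claim that almost everywhere
\begin{equation}\label{Ay}
|g_y|+|\bar A_y|\le C\big(\sqrt{\bar A}\,w^*+\mu\big).
\end{equation}
For $g$ this follows from $|\sn_y|=2\sqrt\sn\,w$. The function $A$ is Lipschitz. At a point of differentiability where $A>c_1$, the supremum is attained at some $h$, and $A_y=\int_0^12(1-\theta)g_y(y+\theta h)\,d\theta$.

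If $|h|w^*(y)\le\sqrt{A(y)}$, then $\sqrt\sn\le3\sqrt{A(y)}$ between $y$ and $y+h$, and \eqref{Ay} follows. Otherwise $h\ne0$, and optimality in $h$ gives $\int_0^1g(y+\theta h)\,d\theta=A$. An integration by parts then yields $A_y=\frac2h(A-g(y))$. Hence $|A_y|\le4A/|h|\le4\sqrt A\,w^*$, which proves the claim.

Differentiating the formula for $\beta$ gives $|\beta_y|\le C\eta\big(1+(|\bar A_y|+|g_y|)/\bar A\big)$. Since $|\sm_y|=2\sqrt\sn\,w$ on $\supp\beta$, $\sn\le2\bar A$ and $\mu\le\bar A$, we obtain
\begin{equation}\label{b3}
\int|\beta_y\sm_y|\le C\eta\int(\sqrt\sn\,w+w\,w^*)\le C\eta\K .
\end{equation}

\step{4} Conclusion. We have $\|\vartheta*\Pi\|_\infty\le C\K$ and $\|G'*F\|_\infty\le C\sigma$. So \eqref{C2}, \eqref{b2} and \eqref{b3} give
\[
-\mathcal C''\le2\int\beta(4\sk-\spp)+C\eta(\K+\sigma).
\]
By \eqref{1D}, $(\int a\,\sm)''=\int(2-2\chi)(4\sk-\spp)+2\int\chi''\sm+\int a'F$. Adding these and using \eqref{b1}, we get the desired inequality with the additional term $C\int_{\{\sm\le2\eta\}}\spp$.

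Now remove the mollification. The true density $\sm$ is continuous in time with values in $W^{1,1}(\R)$. So its mollifications converge uniformly and in $W^{1,1}$, locally uniformly in time, and $\mathcal C$ converges. In the limit, the additional term is bounded by means of \eqref{GN2}.
\end{proof}

We next remove the boundary term. For $1\le l\le s$, let $\psi_l=l\,\psi(\dist(x,s\Theta)/l)$, where $\psi\in C_c^\infty([0,1))$ and $\psi'(0)=1$. Then $|\psi_l|\le Cl$, and \eqref{vir} gives
\[
2\sigma\le\Big(\int\psi_l|u|^2\Big)''+C\K/l .
\]
Suppose that Lemma \ref{corr} applies in the three coordinate directions, with weights $a_i(x_i)$. Set
\begin{equation}\label{Vdef}
\mathcal V=\int\sum_ia_i(x_i)|u|^2,\qquad V=\mathcal V-\sum_i\mathcal C_i-B\int\psi_l|u|^2,
\end{equation}
where $B=C\eta+\sum_i\sup_{\partial\Omega}|a_i'|$. Then
\begin{equation}\label{V2}
V''\le8\|\nabla u\|_2^2-6\|u\|_4^4+C(\eta+B/l)\K .
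\end{equation}

\subsection{Leaving the ground state with large gradient}

\begin{prop}\label{up}
For every $\delta_0\in(0,\delta_*]$ there is $\delta_1>0$, independent of $s\ge1$, with the following property. Suppose that $M[u]=M_Q$, $E[u]\le E_Q+\delta_1$, $|\delta(0)|\le\delta_1$, $|\delta|<\delta_0$ on $[0,t_1)$ and $\delta(t_1)=\delta_0$. Then $T_+<\infty$, and $\delta>0$ on $[t_1,T_+)$.
\end{prop}

\begin{proof}
Let $u_n$ satisfy the assumptions with $\delta_1=1/n$ and obstacle $s_n\Theta$. It suffices to prove the conclusion along a subsequence. Translate time so that $t_1=0$. Let $t_n'<0$ be the last negative time at which $\delta=\delta_n:=n^{-1/2}$. Lemma \ref{near} applies on $[t_n',0]$, and we translate space so that $X(t'_n)=0$.

By \eqref{far}, the distance from the origin to the obstacle tends to infinity. After an extraction and rotations, one of two cases holds.
\begin{itemize}
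\item[(i)] $s_n$ is bounded, and all three coordinates tend to $+\infty$ uniformly on the obstacle.
\item[(ii)] $s_n\to\infty$, and $x_3\to+\infty$ uniformly on the obstacle. This uses convexity.
\end{itemize}

\step{1} The variance is finite and decreasing in the limit. Fix $R\ge R_0$. For large $n$, \eqref{VR} gives
\[
V_R'(t)\le CR\delta_n-3\int_{t'_n}^t\delta\qquad\text{on }[t_n',0].
\]
Since $\delta\ge\delta_n$ on this interval, $V_R(t)\le V_R(t_n')+CR^2\delta_n$. Hence, for large $n$,
\begin{equation}\label{V0}
V_R\le V_0:=1+\int|x|^2Q^2\qquad\text{on }[t'_n,0].
\end{equation}
By \eqref{hold} and energy conservation, the functions $\delta$ are equicontinuous on these intervals. So there is $\tau>0$, independent of $n$ and $R$, such that $\delta\ge\delta_0/2$ on $[-2\tau,0]$. Therefore $V_R(0)\le V_R(-\tau)-\delta_0\tau^2$ for large $n$.

By \eqref{V0} and the $H^1$ bound, after extraction $u_n(-\tau)\to\phi_0$ and $u_n(0)\to\phi_1$ in $L^2$. Letting $n$ and then $R$ tend to infinity, we get
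\begin{equation}\label{dec}
\int|x|^2|\phi_1|^2+\delta_0\tau^2\le\int|x|^2|\phi_0|^2\le V_0 .
\end{equation}

\step{2} Concavity. Fix $T$ with $\frac12\delta_0\tau T\ge V_0+4$. We choose $\eta$ small, then $R$ large, then $n$ large. By Lemma \ref{limit}, $\delta$ cannot vanish on $[0,T]$, since $\delta(0)=\delta_0$.

Use \eqref{Vdef} with $a_1=a_2=\varphi_R$ and $a_3=\varphi_{R^2}$. In case (i) take $l=1$; here $B=C\eta$. In case (ii) take $l=R/\eta$; here $B\le CR$. In both cases $B/l\le C\eta$, and $\psi_l$ is supported in $\{x_3\ge R^2\}$.

By \eqref{V0}, used with a larger radius, $\mathcal V\le V_0$ on $[-\tau,0]$. Let $J\subset[-\tau,T]$ be the largest interval starting at $-\tau$ on which $u_n$ exists and $\mathcal V\le V_0+4$. On $J$, the mass in $\{|x_i|\ge R/2\}$ is $O(R^{-2})$, so Lemma \ref{corr} applies. The mass in $\{x_3\ge R^2\}$ is $O(R^{-4})$, so $B\int|\psi_l||u_n|^2\le\eta$. Thus $|V-\mathcal V|\le C\eta$ on $J$.

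Since $\delta>0$ and $\K\le C(1+\delta)$ on $J$, \eqref{K} and \eqref{V2} give
\[
V''\le\frac{24}n-4\delta+C\eta(1+\delta)\le C\eta .
\]
By \eqref{dec}, $V(0)-V(-\tau)\le-\frac12\delta_0\tau^2$. Hence, for $t\in J$ with $t\ge0$,
\[
\mathcal V(t)\le V_0+C\eta\big(1+(T+\tau)^2\big)-\tfrac12\delta_0\tau t\le V_0+1-\tfrac12\delta_0\tau t .
\]
So the bound $V_0+4$ is never reached. If $u_n$ existed up to time $T$, we would get $\mathcal V(T)<0$, which is impossible. Therefore $T_+\le T$.
\end{proof}

\section{Proofs of the main results}\label{SC}

\begin{proof}[Proof of Theorem \ref{T1}]
By scaling, which changes the obstacle, we may assume $m=M_Q$. After renaming $\varepsilon$, the hypotheses become $E[u]<E_Q+\varepsilon$ and $\delta(0)<\varepsilon$.

\step{1} The trichotomy. By \eqref{coer}, we may fix a small $\delta_0\le\delta_*$ such that $|\delta(\phi)|\le\delta_0$ and $E[\phi]\le E_Q+\delta_0$ imply $d(\phi)\le\alpha$ for $\phi$ of mass $M_Q$. Let $\delta_1<\delta_0$ be admissible in Corollary \ref{down} and Proposition \ref{up}. Let $\varepsilon\le\delta_1$ be admissible in Proposition \ref{oneside}, applied with $\delta_1$ in place of $\delta_0$.

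Suppose first that $|\delta(t_0)|\le\delta_1$ for some $t_0\ge0$. If $|\delta|<\delta_0$ at all later times, then $u$ is global and Proposition \ref{AS} gives (T). Otherwise $\delta$ first leaves $(-\delta_0,\delta_0)$ either through $-\delta_0$, which gives (S), or through $\delta_0$, which gives (B).

In the remaining case, $\delta<-\delta_1$ on $[0,T_+)$, so $T_+=\infty$. If the $L^8L^4$ norm on $[0,\infty)$ were infinite, Proposition \ref{oneside} would fail for large $t_0$. Hence (S) holds. Negative times are treated by time reversal.

\step{2} The nine classes. For $a=(a_+,a_-)$ in the square $\mathcal Q=[-r,r]^2$, let $w_a=e^{it}(Q+h)$ be the solution on $\R^3$ with datum
\[
c_a(Q+a_+\Y_++a_-\Y_-),
\]
where $c_a=1+O(r^2)$ normalizes the mass to $M_Q$. The local theory gives $\|h(t+t')-e^{t'\LL}h(t)\|_{H^1}\lesssim\|h(t)\|_{H^1}^2$ for $0\le t'\le1$, as long as $h(t)$ is small. Iterating with $\|e^{t\LL}\|\le Ce^{e_0t}$, we get, while $re^{e_0t}$ is small,
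\[
h(t)=a_+e^{e_0t}\Y_++O(r+r^2e^{2e_0t}),\qquad\delta(w_a(t))=2a_+e^{e_0t}+O(r+r^2e^{2e_0t}).
\]
We may assume that $\delta_0$ was chosen small, and we take $r\ll\varepsilon$. If $a_+=\pm r$, then $\pm\delta(w_a)$ stays above $-\delta_0/2$ until the time $e_0^{-1}\log(\delta_0/r)$, when it exceeds $3\delta_0/2$.

Let $u_a$ be the solution on $\Omega$ with datum $\Psi w_a(0,\cdot-X)$, normalized to mass $M_Q$. For $|X|$ large these data satisfy the hypotheses, and $|\delta(0)|\le\delta_1$. By Lemma \ref{limit}, the compactness of $\mathcal Q$ and Step 1, $u_a$ satisfies (B) for positive times on the edge $a_+=r$, and (S) on the edge $a_+=-r$. The same holds for negative times with $a_-$.

Let $\mathcal S_\pm,\mathcal B_\pm\subset\mathcal Q$ be the sets where (S), respectively (B), holds for $\pm t>0$. The sets $\mathcal S_\pm$ are open. So are the sets $\mathcal B_\pm$. Indeed, by Step 1 and Proposition \ref{up}, (B) holds exactly when $\delta$ exceeds $\delta_0$ before it reaches $-\delta_0$. The continuous functions
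\[
F_\pm(a)=\dist(a,\mathcal Q\setminus\mathcal B_\pm)-\dist(a,\mathcal Q\setminus\mathcal S_\pm)
\]
are positive on $\mathcal B_\pm$, negative on $\mathcal S_\pm$, and zero exactly where (T) holds. The four corners give the four classes not involving (T). The intermediate value theorem on the four edges gives four more. The Poincar\'e--Miranda theorem gives a common zero of $F_+$ and $F_-$, which is the ninth class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Let $s=M_Q/m\ge1$. In this proof $\delta$ and $\tilde E$ refer to the rescaled solution, which has mass $M_Q$ and lives outside $s\Theta$. Let $\delta_1<\delta_*$ be given by Proposition \ref{up} with $\delta_0=\delta_*$. It does not depend on $s$. Assume that $T_+=\infty$ and $\tilde E\le E_Q+\delta_1/12$.

We claim that if $m$ is small, then $\delta(t_0)<\delta_1$ for some $t_0\ge0$. Suppose not. Apply \eqref{V2} to the original solution outside $\Theta$, with $a_i=0$ and $l=1$. This is allowed if $m\le\mu=\eta^2e^{-1/\eta}$. The function $V$ is bounded. Since $\K=m+3\|\nabla u\|_2^2-4E$, we get
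\[
V''\le(24-4C\eta)E-(4-3C\eta)\|\nabla u\|_2^2+C\eta m\le s\big(2\delta_1-4\delta+C\eta(1+\delta)\big).
\]
Fix $\eta$ small in terms of $\delta_1$, and take $m_0=\min(\mu,M_Q)$. Then $V''\le-s\delta_1$ on $[0,\infty)$, which is impossible for a bounded function. The claim follows.

Let $\varepsilon_1$ be the constant $\varepsilon$ of the previous proof for the obstacle $s\Theta$, and assume also that $\tilde E<E_Q+\varepsilon_1^2$. If $\delta(t)<\varepsilon_1$ at some time, Theorem \ref{T1} gives (S) or (T). Otherwise $\delta\ge\varepsilon_1$ at all times. Since $T_+=\infty$, Proposition \ref{up} shows that $\delta<\delta_*$ on $[t_0,\infty)$. Lemma \ref{near} then gives $\int_{t_0}^\infty\delta<\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Suppose that (T) holds. Since $\|e^{it\Delta_\Omega}u_+\|_4\to0$, the mass and energy decouple:
\[
M[u]=\frac{M_Q}\lambda+\|u_+\|_2^2,\qquad E[u]=\lambda E_Q+\frac{M_Q|v|^2}{2\lambda}+\frac12\|\nabla u_+\|_2^2 .
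\]
So $ME\le M_QE_Q$ forces $v=0$ and $u_+=0$. After scaling, $M=M_Q$, $E=E_Q$ and $\delta(t)\to0$. Moreover $\delta(t)\ne0$, because no translate of $Q$ vanishes on the obstacle. By Lemma \ref{near} the center of the soliton stays bounded, which contradicts (T).

If $\|u_0\|_2\|\nabla u_0\|_2>\|Q\|_2\|\nabla Q\|_2$, this inequality persists for the same reason. It excludes (S), since (S) implies $M\|\nabla u(t)\|_2^2\to2ME<M_Q\|\nabla Q\|_2^2$. Theorems \ref{T1} and \ref{T2}(a) leave only (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Outside a ball centered at the origin, radial functions satisfy $\|\phi\|_\infty^2\le C\|\phi\|_2\|\nabla\phi\|_2$. Hence $\|\phi\|_4^4\le C\|\phi\|_2^3\|\nabla\phi\|_2$, and every radial solution is global and bounded in $H^1$.

Large multiples of a fixed radial function give data of negative energy and of any large mass $m$. They satisfy $\|u_0\|_2\|\nabla u_0\|_2>\|Q\|_2\|\nabla Q\|_2$. Join such a datum to one of very large energy by a path of radial functions of mass $m$. Stop at the first point where $ME=M_QE_Q$. The gradient inequality persists up to that point. For both kinds of data, the proof of Corollary \ref{C3} excludes (S) and (T).
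\end{proof}

\end{document}
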